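\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmrk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ez}{\mathbf{e}}
\renewcommand{\d}{\mathrm{d}}

\title{Scrolls and isometric embeddings of horodisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pseudosphere realizes a horodisk of the hyperbolic plane in $\R^3$, but the horodisk is wrapped around it infinitely many times. We show that self-intersections can be avoided: a horodisk admits a real analytic isometric embedding in $\R^3$. So does every closed subset of the hyperbolic plane with at most one point at infinity, and so does a strip of any width about a geodesic.

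We also treat variable curvature. On every complete simply connected surface of negative curvature, all compact sets and all horodisks embed smoothly and isometrically in $\R^3$. No bounds on the curvature or its derivatives are assumed. The embedded surfaces are thin scrolls, wound about a straight line, whose plane sections are spirals of monotone curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

How much of a negatively curved plane can be placed in Euclidean 3-space, smoothly, with no stretching and no self-intersections? Much is known when self-intersections are allowed, and we recall those results first. Throughout, ``smooth'' means $C^\infty$, and an \emph{embedding} is an immersion that is a homeomorphism onto its image.

\paragraph{Immersions.} By Hilbert's theorem \cite{Hi}, the hyperbolic plane $H^2$ has no smooth isometric immersion in $\R^3$. Efimov extended this to all complete surfaces of curvature $K\le -1$ \cite{E1}, and proved that even a half-plane of $H^2$ cannot be immersed \cite{E2}.

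Smaller pieces can be. The pseudosphere is the image of a horodisk, and Minding's surfaces of revolution are the images of strips of arbitrary width about a geodesic. For variable negative curvature, Poznyak \cite{P1} immersed geodesic discs of any radius and, under uniform bounds on the metric, strips. Shikin \cite{Sh} and Tunitskii \cite{Tu} treated horodisks and other unbounded domains. See \cite{HH,P2,Ro} for surveys.

\paragraph{Embeddings.} The two classical examples above are universal coverings of surfaces of revolution, so they are far from injective. In $H^2$, discs of \emph{finite} radius can nevertheless be embedded. Dini's helicoid is an embedded copy of the region between a geodesic and one of its equidistants, and this region contains large discs if it is wide (Example \ref{ex:dini}). It contains no horodisk, however. As the width tends to infinity, the pitch of the helicoid tends to zero, and its turns merge into those of the pseudosphere.

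This leaves the limiting case: \emph{can a horodisk, the disc of infinite radius, be smoothly and isometrically embedded in $\R^3$?} In variable curvature there is no screw symmetry to use, and the question arises already for discs of finite radius. We know of no earlier answer to either question. Both the smoothness and the dimension matter, since all of $H^2$ has a $C^1$ isometric embedding in $\R^3$ (Kuiper \cite{Ku}) and, by a recent theorem of Guimar\~aes \cite{Gu}, a real analytic one in $\R^4$.

\paragraph{Results.} We answer both questions in the affirmative. Let $M$ be a smooth complete simply connected surface with $K<0$, and let $\gamma$ be a geodesic in $M$, parameterized by arc length. We use the Fermi coordinates $(s,t)\in\R^2$: the point $(s,t)$ lies on the perpendicular to $\gamma$ at $\gamma(s)$, at signed distance $t$ from $\gamma$. Let $R:\R\to(0,\infty)$ be any continuous nondecreasing function; it may grow as fast as one wishes.

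\begin{theorem}\label{thm:main}
For every $\eta>0$, the set
$$
\{(s,t)\in M \mid s\ge 0,\ |t|\le R(s)\}
$$
has an open neighborhood that admits a smooth isometric embedding in $\R^3$, with image within distance $\eta$ of a straight line.
\end{theorem}

\begin{theorem}\label{thm:hyp}
If $M=H^2$, the same holds for the larger set
$$
\{(s,t)\in H^2 \mid s\in\R,\ |t|\le R(s)\},
$$
and the embedding can be taken real analytic.
\end{theorem}

\begin{cor}\label{cor:main}
Every compact subset and every closed horodisk of $M$ embeds smoothly and isometrically in $\R^3$. In $H^2$, every closed set with at most one limit point on the circle at infinity, and every strip $|t|\le \mathrm{const}$, has a real analytic isometric embedding in $\R^3$.
\end{cor}

By Efimov's theorem on the half-plane, one cannot let $R=\infty$ in Theorem \ref{thm:main}. We do not obtain a description of all embeddable domains. In particular, we leave open the case of a domain that widens without bound in two directions (Remark \ref{rmrk:two}).

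\paragraph{The construction.} As in Poznyak's small parameter method, we wind the surface into a very thin tube, so that the perpendiculars to $\gamma$ run almost parallel to the axis. The new point is to make each turn lie strictly inside the preceding one. For this we take the radius of curvature of the plane sections as an unknown function, and arrange that it be monotone along each section. The Tait--Kneser theorem then excludes self-intersections.

The monotonicity is necessarily weak. A logarithmic spiral, which shrinks by a fixed factor per turn, reaches its center in finite length, whereas our spirals must accommodate a whole geodesic ray.

\paragraph{Plan of the paper.} Section \ref{sec:scrolls} introduces scrolls, gives a criterion for a scroll to be embedded, and derives a hyperbolic system whose solutions are scrolls locally isometric to $M$. In Section \ref{sec:proofs} we choose the initial spiral and prove the results stated above. Section \ref{sec:remarks} compares scrolls with Dini's helicoids and describes the limits of the method. The perturbation statement on which the construction rests, Proposition \ref{prop:thin}, is proved in Appendix \ref{app}.

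\section{Scrolls and their intrinsic geometry}\label{sec:scrolls}

\subsection{Scrolls}

Put
$$
\uu=(\cos\theta,\sin\theta,0),\qquad \vv=(-\sin\theta,\cos\theta,0),\qquad \ez=(0,0,1).
$$
Our surfaces are parameterized by domains of the form
\begin{equation}\label{eq:Omega}
\Omega=\{(z,\theta)\mid \theta>\theta_1,\ |z|<\zeta(\theta)\},
\end{equation}
where $-\infty\le\theta_1<\infty$ and the function $\zeta$ is positive, continuous and nondecreasing. Such a domain is simply connected. Each of its nonempty slices $z=\mathrm{const}$ is an interval, unbounded above.

Let $r>0$, $p$ and $q$ be smooth functions on $\Omega$ with
\begin{equation}\label{eq:comp}
q=p_\theta,\qquad r_z=q_\theta+p.
\end{equation}
Since $\uu_\theta=\vv$ and $\vv_\theta=-\uu$, these are the compatibility conditions for the equations
\begin{equation}\label{eq:X}
X_z=p\,\uu+q\,\vv+\ez,\qquad X_\theta=r\,\vv .
\end{equation}

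\begin{definition}
A \emph{scroll} is a solution $X:\Omega\to\R^3$ of \eqref{eq:X}, normalized so that its third coordinate equals $z$.
\end{definition}

By \eqref{eq:X}, a scroll is an immersion with induced metric
\begin{equation}\label{eq:metric}
W^2\,\d z^2+(q\,\d z+r\,\d\theta)^2,\qquad W=\sqrt{1+p^2}.
\end{equation}
Its section by the horizontal plane at height $z$ is a locally convex curve with unit normal $\uu$ and radius of curvature $r$.

\begin{prop}\label{prop:emb}
A scroll with $r_\theta<0$ everywhere is an embedding.
\end{prop}

\begin{proof}
We begin with the classical argument of Tait and Kneser, see \cite{GTT}. Let $D(z,\theta)$ be the closed horizontal disc with center $Y=X-r\uu$ and radius $r$. The point $X(z,\theta)$ lies on its boundary. By \eqref{eq:X}, $Y_\theta=-r_\theta\uu$. Hence, for $\theta'>\theta$,
$$
|Y(z,\theta')-Y(z,\theta)|<r(z,\theta)-r(z,\theta'),
$$
the inequality being strict because $\uu$ is not constant. Thus $D(z,\theta')$ lies in the interior of $D(z,\theta)$, interiors being taken in the horizontal plane. It follows that $X$ is injective.

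Now suppose that $X(z_n,\theta_n)\to X(z,\theta)$. Then $z_n\to z$, and we must show that $\theta_n\to\theta$. Take any $\tau>0$ small enough that $(z,\theta-\tau)\in\Omega$. For large $n$, the points $(z_n,\theta\pm\tau)$ lie in $\Omega$ as well.

If $\theta_n\ge\theta+\tau$ along a subsequence, then $X(z_n,\theta_n)\in D(z_n,\theta+\tau)$. In the limit, $X(z,\theta)\in D(z,\theta+\tau)$, which is false. If $\theta_n\le\theta-\tau$ along a subsequence, then $X(z_n,\theta_n)$ is not interior to $D(z_n,\theta-\tau)$. In the limit, $X(z,\theta)$ is not interior to $D(z,\theta-\tau)$, which is also false.
\end{proof}

\subsection{Rolling a scroll on $M$}

In Fermi coordinates the metric of $M$ is $\d t^2+G(s,t)^2\,\d s^2$, where
\begin{equation}\label{eq:jacobi}
G_{tt}=kG,\qquad G(s,0)=1,\qquad G_t(s,0)=0,\qquad k=-K>0.
\end{equation}
In particular, $G\ge1$. We describe an orthonormal frame on $M$ by an angle $\alpha$:
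$$
E_1=\cos\alpha\;\partial_t+\frac{\sin\alpha}{G}\;\partial_s,\qquad
E_2=-\sin\alpha\;\partial_t+\frac{\cos\alpha}{G}\;\partial_s .
$$
Then $\nabla E_1=\omega E_2$ and $\nabla E_2=-\omega E_1$, where
\begin{equation}\label{eq:conn}
\omega=\d\alpha+G_t\,\d s,\qquad \d\omega=kG\,\d t\wedge\d s .
\end{equation}

We look for a scroll together with a map $P=(s,t):\Omega\to M$ that induces the metric \eqref{eq:metric}. On each line $\theta=\mathrm{const}$ we define $P$ by Cartan development, that is, by rolling without slipping or twisting: the frame $E_1,E_2$ is parallel, and $P_z=WE_1+qE_2$. This accounts for the last three equations of the following system for six functions of $(z,\theta)$:
\begin{equation}\label{eq:sys}
\begin{aligned}
r_z&=q_\theta+p,\\
q_z&=kW^4r_\theta+4kW^2rpq+W^4r^2\,\d k(E_2),\\
p_z&=kW^4r,\\
t_z&=W\cos\alpha-q\sin\alpha,\\
s_z&=(W\sin\alpha+q\cos\alpha)/G,\\
\alpha_z&=-G_t\,(W\sin\alpha+q\cos\alpha)/G .
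\end{aligned}
\end{equation}
Here $k$, $\d k$, $G$ and $G_t$ are evaluated at the point $(s,t)$. The third equation is the Gauss equation, and the second is its formal derivative in $\theta$. The system is hyperbolic, with $z$ as time; its characteristic speeds are $0$ and $\pm\sqrt k\,W^2$.

The initial data depend on one smooth function $a(\theta)$, with derivative $b=a'>0$:
\begin{equation}\label{eq:data}
r=b,\qquad s=a,\qquad p=q=t=\alpha=0\qquad\text{at } z=0 .
\end{equation}
Geometrically, the geodesic $\gamma$ is laid along a plane curve with arc length $a$ and radius of curvature $b$, and the surface is vertical along this curve.

\begin{prop}\label{prop:iso}
A smooth solution of \eqref{eq:sys}, \eqref{eq:data} on $\Omega$ satisfies
$$
q=p_\theta,\qquad P_z=WE_1+qE_2,\qquad P_\theta=rE_2 .
$$
Consequently, if $r>0$, it defines a scroll $X$, and the maps $X$ and $P$ induce the same metric \eqref{eq:metric}.
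\end{prop}

\begin{proof}
The last three equations of \eqref{eq:sys} say that $P_z=WE_1+qE_2$ and $\omega(\partial_z)=0$. Define functions $w,J_1,J_2,\beta$ by
$$
w=q-p_\theta,\qquad J=P_\theta-rE_2=J_1E_1+J_2E_2,\qquad \beta=\omega(\partial_\theta)-\frac pW .
$$
By \eqref{eq:jacobi} and \eqref{eq:data}, all four vanish at $z=0$. We compute their derivatives in $z$.

Subtracting the $\theta$-derivative of the third equation of \eqref{eq:sys} from the second one gives
$$
w_z=4kW^2rp\,w-W^4r\,\d k(J).
$$
Next, the connection is torsion free, so
$$
\nabla_zP_\theta=\nabla_\theta P_z=\Bigl(\frac{p\,p_\theta}{W}-q\,\omega(\partial_\theta)\Bigr)E_1+\bigl(q_\theta+W\omega(\partial_\theta)\bigr)E_2 .
$$
Since the frame is parallel in the $z$-direction and $r_z=q_\theta+p$, this yields
$$
(J_1)_z=-\frac pW\,w-q\beta,\qquad (J_2)_z=W\beta .
$$
Finally, by \eqref{eq:conn}, the derivative $\partial_z\,\omega(\partial_\theta)$ equals $k$ times the oriented area spanned by $P_z$ and $P_\theta$, that is, $k\,(W(r+J_2)-qJ_1)$. Also, $(p/W)_z=p_z/W^3=kWr$. Hence
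$$
\beta_z=k\,(WJ_2-qJ_1).
$$
Thus $(w,J_1,J_2,\beta)$ solves a homogeneous linear system of ordinary differential equations on each segment $\theta=\mathrm{const}$, with zero initial values. It vanishes identically.
\end{proof}

\begin{example}
For $M=H^2$ one has $k=1$, and the first three equations of \eqref{eq:sys} form a closed system. If $b$ is constant, then $q=0$, $p=r_z$ and $r_{zz}=(1+r_z^2)^2r$. This is Minding's surface of revolution, covered infinitely many times.
\end{example}

\subsection{Thin scrolls}

When $b$ is small and varies slowly, one expects that $r\approx b(\theta)\,G(a(\theta),z)$, and therefore $r_\theta\approx b'G+b^2G_s$. This is negative if $-b'$ is much larger than $b^2$. We now give this expectation a precise form.

Let $a$ be a smooth function on $\R$ with $b=a'>0$ and $b'<0$. For a point $\theta_0$, put
$$
\eps=b(\theta_0),\qquad \sigma=-\frac{b'(\theta_0)}{b(\theta_0)} .
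$$
Given $L,\delta>0$, we consider two conditions at $\theta_0$:
\begin{gather}
\eps<\delta,\quad \sigma<\delta,\quad
|b^{(j)}(\theta)|<\delta\sigma\eps\ \text{ for } |\theta-\theta_0|\le L+1,\ j=2,3,4;\label{eq:S1}\\
\eps<\delta\sigma .\label{eq:S2}
\end{gather}

\begin{prop}\label{prop:thin}
Given $m\ge0$, $Z>0$ and $\eta>0$, there exist $c,\delta>0$ with the following property, where $L=cZ+1$. Suppose that $-2\le a(\theta_0)\le m$ and that \eqref{eq:S1} and \eqref{eq:S2} hold at $\theta_0$. Then the problem \eqref{eq:sys}, \eqref{eq:data} has a smooth solution on
$$
\Delta=\{(z,\theta)\mid |z|\le Z,\ |\theta-\theta_0|\le L-c|z|\},
$$
whose characteristic speeds are less than $c$ in absolute value. On the segment $\theta=\theta_0$, $|z|\le Z$, this solution satisfies
\begin{equation}\label{eq:est}
\begin{gathered}
r>0,\qquad r_\theta<0,\qquad r+|p|+|q|<\eta,\\
t_z>0,\qquad |t-z|<1,\qquad |s-a(\theta_0)|<1 .
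\end{gathered}
\end{equation}
If $M=H^2$, then \eqref{eq:S1} alone suffices, and $a(\theta_0)$ may be arbitrary.
\end{prop}

The proof is in Appendix \ref{app}.

\section{Proofs of the embedding theorems}\label{sec:proofs}

\subsection{The initial spiral}

The constants in Proposition \ref{prop:thin} deteriorate, at an unknown rate, as one moves along $\gamma$. A spiral of infinite length can keep ahead of any such rate.

\begin{lemma}\label{lem:spiral}
Let $L_m,\delta_m$, $m=0,1,2,\dots$, be positive numbers. There is a real analytic diffeomorphism $a:\R\to\R$, with $b=a'>0$ and $b'<0$, such that
\begin{enumerate}
\item condition \eqref{eq:S1} holds with $(L_0,\delta_0)$ at every point $\theta_0$;
\item for each $m$, conditions \eqref{eq:S1} and \eqref{eq:S2} hold with $(L_m,\delta_m)$ at every point $\theta_0$ with $a(\theta_0)\ge m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a smooth function $a$ with these properties, and with $m-3$ in place of $m-2$.

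Fix a smooth function $\Psi$ on $\R$ with $\Psi'>0$, such that $\Psi(x)=\frac12+e^x$ for $x\le-2$ and $\Psi(x)=x$ for $x\ge1$. For $\Theta\ge1$, put $\psi(\theta)=\Theta\,\Psi(\theta/\Theta)$. Thus $\psi>\Theta/2$ everywhere, and $\psi(\theta)=\theta$ for $\theta\ge\Theta$.

Let $\lambda$ be a smooth positive nonincreasing function on $\R$, constant on $(-\infty,0]$, with $|\lambda^{(j)}|\le1$ for $0\le j\le4$. Such a function can be made to satisfy any prescribed positive upper bounds at the points $-4,-3,-2,\dots$. Indeed, take $\lambda(s)=\sum_{i\ge0}c_i\,\chi(s-i)$, where $\chi$ is a smooth nonincreasing step from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$, and the numbers $c_i>0$ are sufficiently small.

Define $a$ by
$$
a'=\frac{\lambda(a)}{\psi},\qquad a(\Theta)=-4 .
$$
For $\theta\le\Theta$ one has $a'\ge\lambda(0)/\Theta$, and for $\theta\ge\Theta$,
\begin{equation}\label{eq:log}
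\log\frac\theta\Theta=\int_{-4}^{a(\theta)}\frac{\d s}{\lambda(s)} .
\end{equation}
Hence $a$ is a diffeomorphism of $\R$.

We claim that, with a constant $C\ge1$ independent of $\Theta$ and $\lambda$,
\begin{equation}\label{eq:b}
\psi'\le C,\qquad b\le\frac1\psi,\qquad 0<-b'\le\frac{Cb}{\psi},\qquad |b^{(j)}|\le\frac{C|b'|}{\psi}\quad(j=2,3,4).
\end{equation}
For $\theta\le\Theta$, we have $b=\lambda(0)/\psi$ and $\psi\le\Theta$. The claim follows there because, on $(-\infty,1]$, the function $\Phi=1/\Psi$ satisfies $0<-\Phi'\le C\Phi$ and $|\Phi^{(j)}|\le C|\Phi'|$. For $\theta\ge\Theta$, we have
$$
\theta a'=\lambda(a),\qquad \theta b'=(\lambda'(a)-1)\,b .
$$
Therefore $b/\theta\le-b'\le 2b/\theta$. Moreover, $\theta^jb^{(j)}/b$ is a universal polynomial in $\lambda(a),\dots,\lambda^{(j)}(a)$, so it is bounded for $j\le4$. This proves \eqref{eq:b}.

Suppose that
$$
\psi(\theta_0)>N_m:=\max\bigl(2C(L_m+1),\ 6C/\delta_m\bigr).
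$$
On the interval $|\theta-\theta_0|\le L_m+1$ we then have $\psi\ge\psi(\theta_0)/2$. By \eqref{eq:b} with $j=2$, the function $\log|b'|$ differs from its value at $\theta_0$ by at most $1$ on this interval. Hence $|b^{(j)}|\le 2eC\sigma\eps/\psi(\theta_0)$ there, for $j=2,3,4$. Also $\eps\le1/\psi(\theta_0)$ and $\sigma\le C/\psi(\theta_0)$. So \eqref{eq:S1} holds with $(L_m,\delta_m)$.

Taking $\Theta\ge2N_0$ now gives the first property. Choose $\lambda$ so that, for all $m\ge0$,
$$
\lambda(m-4)<\delta_m,\qquad \exp\bigl(1/\lambda(m-4)\bigr)>N_m .
$$
Let $a(\theta_0)\ge m-3$. Then $\theta_0>\Theta$, and \eqref{eq:log} gives $\psi(\theta_0)=\theta_0>N_m$. Furthermore, $\sigma\ge1/\theta_0$, so that $\eps/\sigma\le\lambda(a(\theta_0))<\delta_m$. This is the second property.

It remains to make $a$ analytic. All the required inequalities are strict. They are also locally finite: the intervals that occur in the second property for the index $m$ lie in $[\theta_0/2,\infty)$, with $\theta_0\ge a^{-1}(m-3)$, and these bounds tend to infinity with $m$. Hence the inequalities persist, at the same points $\theta_0$, for all functions sufficiently close to $a$ in the fine $C^5$ topology. By Whitney's theorem \cite{Wh}, real analytic functions are dense in this topology. Take such a function $\tilde a$ with $|\tilde a-a|<1$. It maps $\R$ onto $\R$, and $\tilde a(\theta_0)\ge m-2$ implies $a(\theta_0)\ge m-3$.
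\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For each integer $m\ge0$, apply Proposition \ref{prop:thin} with
$$
Z_m=R(m+1)+2,\qquad \eta_m=\frac{\eta}{2(m+1)} .
$$
Let $c_m,\delta_m,L_m$ be the resulting constants, and let $a$ be given by Lemma \ref{lem:spiral}. Define $\Omega$ by \eqref{eq:Omega}, where
$$
a(\theta_1)=-2,\qquad \rho(\theta)=R(a(\theta)+1)+1,\qquad \zeta=\rho+1 .
$$

\medskip\noindent{\bf Step 1: the scroll.} For $\theta_0>\theta_1$, let $m$ be the least nonnegative integer with $a(\theta_0)\le m$. Then $a(\theta_0)\ge m-2$ and $\zeta(\theta_0)\le Z_m$. So Proposition \ref{prop:thin} provides a solution on a domain $\Delta(\theta_0)$, whose interior contains the segment $\theta=\theta_0$, $|z|<\zeta(\theta_0)$.

Any two of these solutions coincide on the intersection of their domains. Indeed, suppose that they coincide for $0\le z\le z_1$. Each lateral side of the intersection moves inward faster than the characteristic speeds of one of the two solutions. By continuity, for $z$ slightly greater than $z_1$, it does so for both. The difference of the solutions satisfies a homogeneous linear symmetrizable hyperbolic system, and the energy inequality shows that it vanishes slightly beyond $z_1$. The same argument applies to negative $z$.

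We obtain a smooth solution of \eqref{eq:sys}, \eqref{eq:data} on $\Omega$ that satisfies \eqref{eq:est}, with $\eta_m$ in place of $\eta$, on every segment $\theta=\theta_0$. By Propositions \ref{prop:iso} and \ref{prop:emb}, it defines an embedded scroll $X:\Omega\to\R^3$ and a map $P:\Omega\to M$ with the same induced metric.

\medskip\noindent{\bf Step 2: the image of $P$.} On each segment $\theta=\mathrm{const}$ we have $t_z>0$ and $|t-z|<1$. Therefore $(z,\theta)\mapsto(t,\theta)$ is a diffeomorphism of the open set
$$
\Omega'=\{(z,\theta)\in\Omega\mid |t(z,\theta)|<\rho(\theta)\}
$$
onto $\{\theta>\theta_1,\ |t|<\rho(\theta)\}$. We use $(t,\theta)$ as coordinates on $\Omega'$. By Proposition \ref{prop:iso}, $G\,(t_zs_\theta-t_\theta s_z)=Wr$, so that
$$
\frac{\partial s}{\partial\theta}\Big|_{t=\mathrm{const}}=\frac{Wr}{G\,t_z}>0 .
$$
The slices $t=\mathrm{const}$ of $\Omega'$ are intervals, because $\rho$ is nondecreasing. Hence $P$ is injective on $\Omega'$, and is a diffeomorphism of $\Omega'$ onto an open subset of $M$.

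Let $s_*\ge0$ and $|t_*|\le R(s_*)$. Define $\theta_\pm$ by $a(\theta_\pm)=s_*\pm1$. Then $\theta_->\theta_1$ and $|t_*|<\rho(\theta_-)$, so the slice $t=t_*$ contains $[\theta_-,\theta_+]$. Since $|s-a(\theta)|<1$, we have $s<s_*$ at $\theta_-$ and $s>s_*$ at $\theta_+$. Thus $(s_*,t_*)\in P(\Omega')$, and $X\circ(P|_{\Omega'})^{-1}$ is the required isometric embedding.

\medskip\noindent{\bf Step 3: the axis.} Fix a height $z$ that occurs in $\Omega$. As $\theta\to\infty$, the nested discs $D(z,\theta)$ from the proof of Proposition \ref{prop:emb} shrink to a point $Q(z)$, because $\eta_m\to0$. By \eqref{eq:X},
$$
X(z,\theta)-X(0,\theta)=z\,\ez+\int_0^z(p\,\uu+q\,\vv)\,\d z',
$$
and the integral tends to zero as $\theta\to\infty$. Hence $Q(z)=Q(0)+z\,\ez$, so the points $Q(z)$ lie on a line. Finally, $|X(z,\theta)-Q(z)|\le2r<\eta$. \qed

\subsection{Proof of Theorem \ref{thm:hyp}}

Repeat the preceding proof with $\theta_1=-\infty$. For $a(\theta_0)\le0$, the solution on $\Delta(\theta_0)$ is supplied by the last sentence of Proposition \ref{prop:thin}, with $m=0$, and by the first property in Lemma \ref{lem:spiral}. Step 2 now applies to every $s_*\in\R$.

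Since $k=1$, the functions $r,q,p$ satisfy the closed system
$$
r_z=q_\theta+p,\qquad q_z=W^4r_\theta+4W^2rpq,\qquad p_z=W^4r .
$$
It has analytic coefficients and distinct characteristic speeds $0,\pm W^2$, and the initial data are analytic. A smooth solution of an analytic strictly hyperbolic system with analytic Cauchy data is analytic in the domain determined by these data (Alinhac and M\'etivier \cite{AM}). Hence $r,q,p$ are analytic on $\Omega$. So are $t,s,\alpha$, which solve analytic ordinary differential equations with parameter $\theta$, and so is $X$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Call a set $F\subset M$ \emph{admissible} if $F\cap\{s\le s_0\}$ is bounded for every $s_0$. After a shift of the parameter on $\gamma$, an admissible set lies in a set of the form described in Theorem \ref{thm:main}, and hence also in one of the form described in Theorem \ref{thm:hyp}.

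Compact sets are admissible. Suppose that a closed set in $H^2$ has exactly one limit point at infinity, and let $\gamma(s)$ converge to this point as $s\to+\infty$. The closure of a half-plane $\{s\le s_0\}$ does not contain the point, so the set is admissible. Strips are the case of constant $R$ in Theorem \ref{thm:hyp}.

It remains to consider a horodisk in $M$. For a suitable $\gamma$ it has the form $\{B\le0\}$, where
$$
B(x)=\lim_{\tau\to\infty}\bigl(\mathrm{dist}(x,\gamma(\tau))-\tau\bigr)
$$
is the Busemann function. This function is continuous and convex, $B(s,0)=-s$, and $B\ge-s$ because $G\ge1$. In particular, the horodisk lies in $\{s\ge0\}$.

We claim that $B(s,\pm1)>-s$. Follow a path from $(s,1)$ to $\gamma(\tau)$, where $\tau>s+1$, until it first meets the perpendicular at $\gamma(s+1)$. If this part of the path stays in $\{t\ge1/2\}$, its length is at least $\min_{s\le s'\le s+1}G(s',1/2)>1$. Otherwise its length is at least $\sqrt5/2$. The rest of the path has length at least $\tau-s-1$. This proves the claim for $t=1$, and the case $t=-1$ is the same.

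By convexity along the perpendiculars, $B(s,t)\ge-s+\kappa(s)|t|$ for $|t|\ge1$, with $\kappa$ continuous and positive. Hence the horodisk is admissible. \qed

\section{Helicoids versus scrolls}\label{sec:remarks}

For comparison, here is the construction by screw symmetry that was mentioned in the introduction. We write it for $H^n$, where it is no harder. The submanifolds are generalized Dini helicoids, and we claim no novelty for them.

\begin{example}\label{ex:dini}
In suitable coordinates $(u,y)\in\R\times\R^{n-1}$, the metric of $H^n$ is
$$
(1+v^2)\,\d u^2+|\d y|^2-\frac{v^2\,\d v^2}{1+v^2},\qquad v=|y|.
$$
Let $0<\mu<1$ and $\nu=\sqrt{1-\mu^2}$. On the region where all $y_j>0$ and $v^2/(1+v^2)<\mu^2$, define functions $\phi,f,h$ of $v$ by
$$
(1+v^2)\phi^2=\mu^2-\frac{v^2}{1+v^2},\quad \phi>0,\qquad vf'=\phi-\mu,\qquad h'=-v\phi .
$$
Consider the map to $\C^{n-1}\times\R=\R^{2n-1}$ with components
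$$
\nu y_j\exp\Bigl(\frac{i}{\nu}\bigl(\mu\log y_j+u+f(v)\bigr)\Bigr),\quad j=1,\dots,n-1,\qquad\text{and}\qquad u+h(v).
$$
It induces the metric
$$
|\d y|^2-\mu^2\d v^2+(v\,\d u+\phi\,\d v)^2+(\d u-v\phi\,\d v)^2,
$$
which is the hyperbolic one. It is an embedding, since the moduli of the complex components determine $y$, and the last component then determines $u$. As $\mu\to1$, the region contains arbitrarily large balls. For $n=2$ it lies between a geodesic and an equidistant. Such a region contains neither a horodisk nor a strip about a geodesic.
\end{example}

\begin{rmrk}
A scroll that carries a horodisk is not properly embedded: it accumulates on its axis, and its sections become arbitrarily curved. In $H^2$ unbounded curvature is unavoidable. Venkataramani \cite{Ve} has shown that the largest principal curvature of an immersed hyperbolic disc grows exponentially with the radius. We do not know whether a horodisk can be embedded properly.
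\end{rmrk}

\begin{rmrk}\label{rmrk:two}
Our construction makes the radius $b$ small wherever the domain is wide, and it makes $b$ monotone. These requirements conflict for a domain that widens without bound at both ends of $\gamma$, such as the convex hull of two horodisks with different centers. We do not know whether all such domains embed.
\end{rmrk}

\appendix
\section{Proof of Proposition \ref{prop:thin}}\label{app}

We use the following standard fact about a quasilinear system
$$
U_z=A(U)U_\theta+F(U)
$$
on a circle $\T$. Here $A$ and $F$ are smooth, and $S(U)A(U)$ is symmetric for some smooth positive definite symmetric matrix $S(U)$. See \cite{Ka} and \cite[Chapter 16]{Ta}.

\begin{quote}
\emph{Let $U_*$ be a smooth solution on $[-Z,Z]\times\T$, and let smooth initial data $U_n^0$ converge to $U_*(0,\cdot)$ in the Sobolev space $H^4(\T)$. Then, for large $n$, the solutions $U_n$ exist and are smooth on $[-Z,Z]\times\T$, and $U_n\to U_*$ in $C([-Z,Z];H^3(\T))$.}
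\end{quote}

Let $c$ be $1$ plus the maximum of $\sqrt k$ over $-2\le s\le m$, $|t|\le Z$. Suppose that no $\delta$ has the stated property. Then there are functions $a_n$ that satisfy the hypotheses with $\delta_n\to0$ and for which the conclusion fails. System \eqref{eq:sys} does not involve $\theta$ explicitly, so we may take $\theta_0=0$. Passing to a subsequence, we may assume that $a_n(0)\to s_*\in[-2,m]$. We write $b_n,\eps_n,\sigma_n$ for the corresponding quantities, and show that the conclusion holds for large $n$.

\medskip\noindent{\bf Step 1: rescaling.} Substitute $(r,q,p)=\eps\,(\hat r,\hat q,\hat p)$. With $W=\sqrt{1+\eps^2\hat p^2}$, system \eqref{eq:sys} becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
\hat r_z&=\hat q_\theta+\hat p,\\
\hat q_z&=kW^4\hat r_\theta+4\eps^2kW^2\hat r\hat p\hat q+\eps W^4\hat r^2\,\d k(E_2),\\
\hat p_z&=kW^4\hat r,\\
t_z&=W\cos\alpha-\eps\hat q\sin\alpha,\\
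s_z&=(W\sin\alpha+\eps\hat q\cos\alpha)/G,\\
\alpha_z&=-G_t\,(W\sin\alpha+\eps\hat q\cos\alpha)/G .
\end{aligned}
\end{equation}
We write this as $U_z=A(U,\eps)U_\theta+F(U,\eps)$, where $U=(\hat r,\hat q,\hat p,t,s,\alpha)$. The coefficients are smooth for all $(U,\eps)$, including $\eps=0$. The only nonzero entries of $A$ are $A_{12}=1$ and $A_{21}=kW^4$, so $\mathrm{diag}(kW^4,1,\dots,1)$ is a symmetrizer. It is positive definite because $K<0$. The parameter $\eps$ can be treated as a seventh unknown, with $\eps_z=0$.

For $\eps=0$, equation \eqref{eq:jacobi} shows that \eqref{eq:scaled} has the $\theta$-independent solution
$$
U_*(z)=\bigl(G(s_*,z),\ 0,\ G_t(s_*,z),\ z,\ s_*,\ 0\bigr).
$$

\medskip\noindent{\bf Step 2: existence.} The rescaled initial data are
$$
U_n^0=(b_n/\eps_n,\,0,\,0,\,0,\,a_n,\,0).
$$
Let $I=[-L-1,L+1]$. The function $b_n'/(\sigma_n\eps_n)$ equals $-1$ at the origin, and by \eqref{eq:S1} its first three derivatives tend to zero uniformly on $I$. Thus
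\begin{equation}\label{eq:bprime}
\frac{b_n'}{\sigma_n\eps_n}\to-1\quad\text{in } C^3(I).
\end{equation}
Since $\sigma_n\to0$ and $\eps_n\to0$, it follows that $b_n/\eps_n\to1$ and $a_n\to s_*$ in $C^4(I)$. That is, $U_n^0\to U_*(0)$ in $C^4(I)$.

Multiply $U_n^0-U_*(0)$ by a fixed cutoff function, equal to $1$ on $[-L,L]$ and supported in the interior of $I$, and regard the resulting data as periodic. The fact quoted above gives smooth solutions $U_n$ for $|z|\le Z$ and large $n$. They converge to $U_*$ uniformly, together with their first two $\theta$-derivatives. Their restrictions to $\Delta$ solve the original initial value problem. By the choice of $c$, their characteristic speeds are less than $c$ in absolute value for large $n$.

In particular, $\hat r\to G(s_*,z)\ge1$, $t\to z$ and $s\to s_*$ uniformly, and $t_z\to1$ by \eqref{eq:scaled}. Also $r+|p|+|q|=O(\eps_n)$. This gives all the inequalities \eqref{eq:est} except $r_\theta<0$.

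\medskip\noindent{\bf Step 3: monotonicity.} The derivative $\hat r_\theta$ tends to zero, so we must divide it by $\sigma_n$ to see its sign. Put $V_n=\sigma_n^{-1}\partial_\theta U_n$. Differentiating \eqref{eq:scaled} in $\theta$, we get the linear system
$$
\partial_zV_n=A_n\,\partial_\theta V_n+B_nV_n,
$$
where $A_n=A(U_n,\eps_n)$ and
$$
B_nV=\bigl(\partial_UA(U_n,\eps_n)\,V\bigr)\,\partial_\theta U_n+\partial_UF(U_n,\eps_n)\,V .
$$
By Step 2 and \eqref{eq:scaled}, the matrices $A_n$ and their symmetrizers are bounded in $C^1$, and the symmetrizers are uniformly positive definite. Moreover, $B_n$ converges to $B_*=\partial_UF(U_*,0)$ uniformly, together with its $\theta$-derivative.

We have
$$
F(U,0)=\bigl(\hat p,\ 0,\ k\hat r,\ \cos\alpha,\ \sin\alpha/G,\ -G_t\sin\alpha/G\bigr).
$$
So, by \eqref{eq:jacobi}, the $\theta$-independent function
$$
V_*(z)=-\bigl(G(s_*,z),\ 0,\ G_t(s_*,z),\ 0,\ 0,\ 0\bigr)
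$$
satisfies $\partial_zV_*=B_*V_*$. On the segment $z=0$, $|\theta|\le L$,
$$
V_n=\Bigl(\frac{b_n'}{\sigma_n\eps_n},\ 0,\ 0,\ 0,\ \frac{\eps_n}{\sigma_n}\cdot\frac{b_n}{\eps_n},\ 0\Bigr).
$$
By \eqref{eq:bprime} and \eqref{eq:S2}, this converges to $V_*(0)$ in $C^1$.

The difference $D_n=V_n-V_*$ satisfies
$$
\partial_zD_n=A_n\,\partial_\theta D_n+B_nD_n+(B_n-B_*)V_* .
$$
Apply the energy inequality on $\Delta$ to this equation and to its $\theta$-derivative. The contributions of the lateral sides have the favorable sign, because these sides move inward with speed $c$, which exceeds the characteristic speeds. Gronwall's lemma gives
$$
\sup_{|z|\le Z}\|D_n(z,\cdot)\|_{H^1}\le C\Bigl(\|D_n(0,\cdot)\|_{H^1}+\sup_{|z|\le Z}\|(B_n-B_*)V_*\|_{H^1}\Bigr),
$$
where the norms are taken on the slices of $\Delta$ and $C$ does not depend on $n$. The right-hand side tends to zero. All slices have length at least $2$, so $D_n\to0$ uniformly on $\Delta$. In the first component, this reads
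$$
\frac{r_\theta}{\sigma_n\eps_n}\to-G(s_*,z)\le-1 .
$$
Hence $r_\theta<0$ for large $n$, contrary to the choice of $a_n$.

\medskip\noindent{\bf Step 4: the hyperbolic plane.} If $M=H^2$, then $G$ and $k$ do not depend on $s$. We may therefore subtract a constant from $a_n$ and assume that $a_n(0)=0$. Condition \eqref{eq:S2} was used only for the fifth component of $V_n$ at $z=0$. When $k$ is constant, the first three equations of \eqref{eq:scaled} form a closed system, and Step 3 applies to these three components alone. So \eqref{eq:S2} is not needed. \qed

\end{document}
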